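\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{Arithmeticity of Extended Symmetries for Linearly Repetitive Subshifts}
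\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B10, 37B52, 52C23, 20H05}
\keywords{Extended symmetries, linear repetitivity, Toeplitz subshifts, congruence subgroups, thin groups}

\begin{abstract}
We study the group of matrices that occur in the extended symmetries of an aperiodic, linearly repetitive $\Z^d$-subshift. We prove that, if this group is strongly irreducible and proximal, it is a congruence subgroup of $\GL(d,\Z)$, and the subshift is a Toeplitz shift with finitely many singular orbits. In particular, thin groups never occur. No substitution rule or other algebraic structure is assumed. In the plane, we obtain the complete list of possible groups up to commensurability.
\end{abstract}

\maketitle

\section{Introduction}

Symmetry groups are among the basic conjugacy invariants of a shift space, and they tend to be small when the shift has few patterns. In one dimension, a minimal shift of linear complexity has only finitely many symmetries modulo the shift; see \cite{CK,CQY,DDMP}.

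For an aperiodic $\Z^d$-subshift $\X$, the centraliser $\mathcal{S}(\X)$ of the shift action sits inside its normaliser $\mathcal{R}(\X)$, the group of \emph{extended symmetries}; see \cite{BRY}. The quotient is a subgroup $\cP(\X)$ of $\GL(d,\Z)$, known as the \emph{linear representation group}. It records the linear changes of coordinates that preserve $\X$ up to conjugacy. For $d\geqslant 2$, it can be infinite, as it is for several shifts of number-theoretic origin \cite{BBHLN}.

Most of what is known in the minimal case concerns substitutions. The group $\cP(\X)$ is finite for bijective block substitutions \cite{B} and for a class of constant-shape substitutions with polytopal digit tiles \cite{Cab}; see also \cite{BLM2}. Bustos, Luz and Ma\~nibo \cite{BLM} realised every subgroup of the hyperoctahedral group. They asked what makes $\cP(\X)$ finite in general, and suggested a connection with linear repetitivity. This property alone does not suffice, because Cabezas and Petite \cite{CP} found substitutive Toeplitz shifts with $\cP(\X)=\GL(d,\Z)$; compare \cite{GP} for other acting groups. These examples are built from an odometer with the desired symmetries, which leaves two questions open:
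\begin{enumerate}
\item Which infinite groups occur as $\cP(\X)$ for a linearly repetitive subshift? Can a thin group occur, that is, a Zariski dense subgroup of infinite index?
\item Does a large group $\cP(\X)$ force an underlying odometer?
\end{enumerate}

Our main result, Theorem~\ref{thm:main}, answers both questions for groups that are strongly irreducible and proximal. In this case, $\cP(\X)$ contains \emph{every} matrix that is congruent to the identity modulo some integer. Moreover, $\X$ is an extension of an odometer that is one-to-one outside finitely many orbits. Thus two generic extended symmetries force a subgroup of finite index in $\GL(d,\Z)$. This excludes thin groups, non-congruence subgroups of $\GL(2,\Z)$, and also $\mathrm{Sp}(4,\Z)$ or $\mathrm{O}(2,1;\Z)$; see Corollary~\ref{cor:thin}. In the plane, Theorem~\ref{thm:plane} lists all possible groups up to commensurability. Example~\ref{ex:cone} shows that linear repetitivity cannot be dropped. We are not aware of an earlier result of this kind, even for $d=2$.

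The proof studies the sets on which two configurations differ. Pairs that agree on a half-space are classical \cite{BoL}, and they are used to bound extended symmetries in \cite{B,Cab}. We count them in the spirit of \cite{CK,DDMP} and pass to rescaled limits, as for Furstenberg's microsets \cite{Fur}. The main step, Proposition~\ref{prop:half}, shows that such a limit is a single point. Our hypothesis on $\cP(\X)$ is familiar from the rigidity of closed invariant subsets of tori \cite{GS}, but no torus is given here. For a measure-theoretic rigidity result under the affine action of $\mathrm{SL}(d,\Z)$, compare \cite{FM}.

\section{Linearly repetitive subshifts}

\subsection{Setting and basic properties}

Let $\mathcal{A}$ be a finite alphabet and $d\geqslant 2$. We consider subshifts $\X\subseteq\mathcal{A}^{\Z^d}$ with the action $(\sigma_nx)_m=x_{n+m}$, and call $\X$ \emph{aperiodic} if no point has a non-zero period. Let $B_r(p)$ be the open Euclidean ball, with $B_r=B_r(0)$, and let $e_1,\dots,e_d$ be the standard basis. The \emph{difference set} of $x,y\in\X$ is
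\[
D(x,y)=\{n\in\Z^d : x_n\neq y_n\}.
\]

\begin{definition}
The subshift $\X$ is \emph{linearly repetitive} if there is an $L\geqslant 2$ such that, for all $r\geqslant 1$ and $x,y\in\X$, some $\sigma_nx$ with $n\in B_{Lr}$ agrees with $y$ on $B_r$.
\end{definition}

Examples include the hulls of primitive cubic substitutions; see \cite{Sol}. A linearly repetitive subshift is minimal and has a unique invariant probability measure $\mu$; see \cite{LP}. From now on, $\X$ is aperiodic and linearly repetitive. The letters $c$ and $C$ denote positive constants, which may change from line to line but never depend on the scale. The following estimates are standard; compare \cite{Sol,Len}.

\begin{lemma}\label{lem:LR}
Let $r\geqslant 1$ and $K\geqslant 1$.
\begin{enumerate}
\item If $x\in\X$ and $\sigma_vx$ agree on $B_r$, with $v\neq0$, then $r<2L|v|$.
\item Every legal pattern on $B_r$ has measure at least $cr^{-d}$. In particular, there are at most $Cr^d$ such patterns.
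\item A legal pattern on $B_r$ has at most $C_K$ legal extensions to $B_{Kr}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r\geqslant 2L|v|$, every $y\in\X$ agrees on $B_{2|v|}$ with some $\sigma_nx$, where $n\in B_r$. Then $y_0=x_n=x_{n+v}=y_v$, so $v$ is a period. This proves (1). The translates of a cylinder by the elements of $B_{Lr}$ cover $\X$, which gives (2). Finally, all extensions in (3) occur in one fixed configuration, with centres in $B_{LKr}$. These centres are more than $r/2L$ apart by (1).
\end{proof}

\subsection{Extended symmetries and their matrices}\label{sec:matrices}

An \emph{extended symmetry} with matrix $h\in\GL(d,\Z)$ is a homeomorphism $f$ of $\X$ with $f\circ\sigma_n=\sigma_{hn}\circ f$ for all $n$. These maps form the group $\mathcal{R}(\X)$, and their matrices form $\cP=\cP(\X)$. By continuity, there is a $\rho>0$ such that $f(x)_{hn}$ is determined by the restriction of $x$ to $B_\rho(n)$. The same applies to $f^{-1}$, so
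\begin{equation}\label{eq:CHL}
D(f(x),f(y))\ \text{ and }\ hD(x,y)\ \text{ are at Hausdorff distance at most } C_f .
\end{equation}

\begin{definition}
A matrix is \emph{proximal} if it has a unique eigenvalue of maximal modulus, and this eigenvalue is simple. A group of matrices is \emph{proximal} if it contains a proximal matrix, and \emph{strongly irreducible} if all its subgroups of finite index act irreducibly on $\R^d$.
\end{definition}

We need one result on linear groups, namely the existence of loxodromic elements; see \cite{BeL,Pra} and the chapter on these elements in \cite{BQ}.

\begin{fact}\label{fact:lox}
Let $\mathbf{G}\leqslant\GL(d,\R)$ be a Zariski connected, semisimple algebraic group that is irreducible and proximal. Then every Zariski dense subgroup contains an element $g$, diagonalisable over $\mathbb{C}$, such that $g$ and $g^{-1}$ are proximal. \qed
\end{fact}

\emph{Until the end of the proof of Theorem~\textnormal{\ref{thm:main}}, we assume that $\cP$ is strongly irreducible and proximal.} Let $\mathbf{G}$ be the identity component of its Zariski closure. The group $\cP^\circ=\cP\cap\mathbf{G}$ has finite index in $\cP$, and it meets any finite intersection of non-empty Zariski open subsets of $\mathbf{G}$.

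A real matrix that commutes with a finite-index subgroup of $\cP$ preserves the dominant eigenline of a proximal element, so it is scalar by Schur's lemma. Hence every such subgroup spans $\Mat(d,\R)$. Also, $\mathbf{G}$ is reductive with finite centre, and thus semisimple.

Fix $g\in\cP^\circ$ as in Fact~\ref{fact:lox}. After squaring it, its two extreme eigenvalues are positive. Let $\lambda_1>\dots>\lambda_J$ be the moduli of its eigenvalues, where $\lambda_1>1$, and let
\[
\R^d=V_1\oplus\dots\oplus V_J,\qquad V_1=\R v_+,\quad V_J=\R v_-,
\]
be the corresponding decomposition. We denote the projections by $\pr_j$, and write $\pr_1(z)=\ell_+(z)v_+$ and $\pr_J(z)=\ell_-(z)v_-$. With $S=\lambda_1^{-1}g$, one has
\[
S^n\longrightarrow\pr_1\qquad\text{and}\qquad\lambda_J^ng^{-n}\longrightarrow\pr_J .
\]
By irreducibility, there is an $h_0\in\cP^\circ$ with $\ell_+(h_0v_-)\,\ell_-(h_0v_-)\neq0$. We choose the sign of $v_+$ so that this product is positive. Finally, let $\cL$ be the closure of the $\cP^\circ$-orbit of the line $\R v_+$ in projective space.

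\begin{lemma}\label{lem:linear}
The following statements hold.
\begin{enumerate}
\item For each subgroup $\cP'$ of finite index in $\cP$, the additive group generated by $\{h-\I : h\in\cP'\}$ contains $q\,\Mat(d,\Z)$ for some integer $q\geqslant1$.
\item The set $\cL$ has no isolated points, and its lines span $\R^d$.
\item Let $1<j<J$, let $E=V_1\oplus\dots\oplus V_{j-1}$, and let $W=E\oplus W_0$ for a subspace $W_0\subsetneq V_j$. For all $h$ in a non-empty Zariski open subset of $\mathbf{G}$, the space $hW$ projects onto $E$ and satisfies $\dim\pr_j(hW)>\dim W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The real span of the matrices in (1) is a non-zero two-sided ideal of $\Mat(d,\R)$, so they generate a lattice of full rank. For (2), choose $h\in\cP^\circ$ with $\ell_+(hv_+)\neq0$ and $hv_+\notin V_1$. The lines $\R g^nhv_+$ are different from $V_1$ and converge to it. So no point of the orbit is isolated, and the orbit spans by irreducibility.

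Both conditions in (3) are Zariski open, and the first holds at the identity. For the second, split the Lie algebra of $\mathbf{G}$ as $\mathfrak{n}\oplus\mathfrak{p}$, where the eigenvalues of $\mathrm{Ad}(g)$ have modulus $<1$ on $\mathfrak{n}$ and $\geqslant1$ on $\mathfrak{p}$. Then $\mathfrak{p}V_1\subseteq V_1$ and $\mathfrak{n}V_i\subseteq\bigoplus_{k>i}V_k$. Irreducibility and the Poincar\'e--Birkhoff--Witt theorem give $\R^d=V_1+\mathfrak{n}\R^d$, so $\pr_j(\mathfrak{n}E)$ spans $V_j$. Pick $Y\in\mathfrak{n}$ and $w\in E$ with $\pr_j(Yw)\notin W_0$. For small $t\neq0$, the space $\pr_j(\mathrm{e}^{tY}W)$ contains $W_0$ and the vector $\pr_j(\mathrm{e}^{tY}w)=t\,\pr_j(Yw)+O(t^2)$, which is not in $W_0$.
\end{proof}

\section{Difference sets at large scales}

\subsection{Sets in a half-space}

For closed subsets of $\R^d$, we write $Z_n\to Z$ if $Z$ is both the set of limits and the set of cluster points of sequences $z_n\in Z_n$. This is convergence in a compact metrisable topology. Let $\cZ$ be the family of all limits
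\[
Z=\lim_{n\to\infty} r_n^{-1}D(x_n,y_n),\qquad x_n,y_n\in\X,\quad r_n\to\infty .
\]
It is closed, and invariant under translations and positive dilations. By Eq.~\eqref{eq:CHL}, it is also invariant under $\cP$.

We say that two closed sets $Z$ and $Z'$ \emph{match} if there is a vector $t$ with $|t|\leqslant1$ such that
\[
Z\cap B_3\subseteq Z'+t\qquad\text{and}\qquad Z'\cap B_3\subseteq Z-t .
\]
This relation is symmetric and passes to limits.

\begin{lemma}\label{lem:count}
There is an integer $m$ with the following property. If $Z\in\cZ$ lies in a closed half-space with $0$ on its boundary, and $h_1,\dots,h_m\in\cP$, then $h_iZ$ and $h_kZ$ match for some $i\neq k$.
\end{lemma}

\begin{proof}
Write $Z$ as a limit as above, take $n$ large and put $r=r_n$. Apply an extended symmetry with matrix $h_i$ to $(x_n,y_n)$. This gives a pair $(x^i,y^i)$, whose difference set $D_i$ satisfies $r^{-1}D_i\to h_iZ$. Fix $2d$ lattice points nearest to the points $\pm3\sqrt{d}\,re_k$. Since $h_iZ$ lies in a half-space, $x^i$ and $y^i$ agree on $B_{2r}(p)$ for one of these points $p$.

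For $u\in\Z^d\cap B_{r/L}$, the configurations $\sigma_ux^i$ and $\sigma_uy^i$ agree on $B_r(p)$. Restrict them to $B_{5r}$. By Lemma~\ref{lem:LR}(2) and (3), at most $Cr^d$ pairs of patterns can arise in this way, where $C$ depends only on $\X$. For fixed $i$, different $u$ give different pairs by Lemma~\ref{lem:LR}(1). If $m$ is large enough in terms of $C$ and $L$, there are thus $i\neq k$ and $u,u'\in B_{r/L}$ with
\[
(D_i-u)\cap B_{5r}=(D_k-u')\cap B_{5r}.
\]
So $r^{-1}D_i$ and $r^{-1}D_k$ match. Now let $n\to\infty$ along a subsequence with fixed $i$ and $k$.
\end{proof}

We will need to discard countable parts of our sets, which may take us outside $\cZ$. We therefore isolate the property just proved. Non-zero linear functionals are considered up to positive multiples.

\begin{definition}
Let $Z$ be closed and let $\xi\neq0$ be a functional with $0\in Z\subseteq\{\xi\geqslant0\}$. The pair $(Z,\xi)$ is \emph{controlled} if, for all $a>0$, $p\in\ker\xi$ and $h_1,\dots,h_m\in\cP$, two of the $m$ sets $a\,h_i(Z-p)$ match. We then also call $Z$ controlled, and \emph{non-trivial} if $Z\neq\{0\}$.
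\end{definition}

The controlled pairs form a compact set. It is stable under $\cP$, under non-zero scalars, and under $Z\mapsto Z-z$ for $z\in Z\cap\ker\xi$. One may also replace $Z$ by its set of condensation points, provided that $0$ is one of them, because this operation is local and preserves inclusions. The resulting set has no isolated points.

A \emph{squeeze} of a controlled set $Z$ is a cluster point $Z^\flat$ of the sequence $S^nZ$. It is controlled and contains $\pr_1(Z)$. Since $\lambda_J^ng^{-n}\to\pr_J$, any functional $\zeta$ satisfies
\begin{equation}\label{eq:squeeze}
\zeta\geqslant0\text{ on }Z\quad\Longrightarrow\quad\zeta(v_-)\,\ell_-\geqslant0\text{ on }Z^\flat .
\end{equation}
For the same reason, if $(Z,\xi)$ is controlled and $\xi(v_-)\neq0$, then $(Z^\flat,\xi(v_-)\ell_-)$ is controlled.

\begin{lemma}\label{lem:wedge}
A non-trivial controlled set spans $\R^d$, and it is not contained in the wedge $\{\ell_+\leqslant0\leqslant\ell_-\}$.
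\end{lemma}

\begin{proof}
Suppose that $Z$ spans a proper subspace $W\neq\{0\}$. By strong irreducibility, there are $h_1,\dots,h_m$ such that the spaces $h_iW$ are distinct. After shrinking $Z$, each $h_iZ\cap B_3$ spans $h_iW$. If $h_iZ$ and $h_kZ$ match, then $h_iZ\cap B_3\subseteq h_kW+t$. The left side contains $0$, so $t\in h_kW$ and $h_iW\subseteq h_kW$, a contradiction. It follows that squeezes of non-trivial sets are non-trivial.

Now let $Z$ lie in the wedge. The functionals $\ell_-\circ h_0$ and $-\ell_+\circ h_0$ are non-negative on $h_0^{-1}Z$, and they have opposite signs at $v_-$. By Eq.~\eqref{eq:squeeze}, a squeeze of $h_0^{-1}Z$ lies in $\ker\ell_-$, which contradicts the first claim.
\end{proof}

Next, we show that two points give rise to a whole line, and that a line gives rise to a hyperplane.

\begin{lemma}\label{lem:line}
If there is a non-trivial controlled set, there is a controlled pair $(Z,\ell_-)$ with $V_1\subseteq Z$.
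\end{lemma}

\begin{proof}
Squeezing and multiplying by a scalar, we get a controlled pair $(Z_0,\xi)$ with $v_+\in Z_0$. We first show that $Z_0$ is uncountable. Take a maximal list $h_1Z_0,\dots,h_kZ_0$ in which no two sets match, so $k<m$. Every $hZ_0$ with $h\in\cP$ matches one of them, and it contains $0$ and $hv_+$. Hence $\cP v_+\cap B_3$ lies in the compact set
\[
Y=\bigcup_{i\leqslant k}(Y_i-Y_i),\qquad Y_i=h_iZ_0\cap\overline{B_4}.
\]
Each line $\R hv_+$ contains a vector $hg^nv_+$ with length in $[\lambda_1^{-1},1]$. So every line in $\cL$ contains a non-zero point of $Y$. As $\cL$ is uncountable by Lemma~\ref{lem:linear}(2), so is $Z_0$.

The elements $h\in\cP^\circ$ with $\xi(h^{-1}v_-)\neq0$ are Zariski dense in $\mathbf{G}$, so the corresponding functionals $\ell_+\circ h$ span the dual space. For one of them, $\ell_+(hZ_0)$ is uncountable. Up to a sign, a squeeze of $hZ_0$ gives a controlled pair $(Z_1,\ell_-)$ with $Z_1\cap V_1$ uncountable. Translating along $V_1$ and passing to condensation points, we get a controlled pair $(Z_2,\ell_-)$ such that $Z_2$ has no isolated points.

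We claim that $tv_+\in Z_2$ for all $t\geqslant0$. If not, we may translate along $V_1$ and assume that $tv_+\notin Z_2$ for $0<t\leqslant\tau$. Since $S^n\to\pr_1$, every cluster point of $S^{-n}Z_2$ then misses the slab $\{0<\ell_+<\tau\}$. Given $\varepsilon>0$, one of these cluster points contains a non-zero vector of length at most $\|S^{-1}\|\varepsilon$. This is clear if $Z_2\cap B_\varepsilon$ contains a non-zero point of $V_1$, since $S$ fixes $V_1$. Otherwise, take $z_k\to0$ in $Z_2\setminus V_1$, and let $n_k$ be the first $n\geqslant0$ with $|S^{-n}z_k|\geqslant\varepsilon$. Then $n_k\to\infty$, and a cluster point of $S^{-n_k}z_k$ is such a vector.

Dilate until this vector has length $1$, and let $\varepsilon\to0$. In the limit, we obtain a non-trivial controlled set inside $\{\ell_+\leqslant0\leqslant\ell_-\}$, contrary to Lemma~\ref{lem:wedge}. This proves the claim, and any cluster point of $Z_2-nv_+$ contains $V_1$.
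\end{proof}

\begin{lemma}\label{lem:grow}
Let $W=E\oplus W_0$ be as in Lemma~\textnormal{\ref{lem:linear}(3)}. If some controlled pair $(Z,\ell_-)$ satisfies $W\subseteq Z$, the same holds for a space $E\oplus W_1$ with $W_1\subseteq V_j$ and $\dim W_1>\dim W_0$.
\end{lemma}

\begin{proof}
Put $T(Z)=\{b\in V_j : b+E\subseteq Z\}$. The controlled pairs $(Z,\ell_-)$ with $W\subseteq Z$ form a compact set. By Zorn's lemma, we may choose one for which $T(Z)$ is maximal under inclusion.

Let $A=\lambda_jg^{-1}$. Then $A^n\to0$ on $E$, and $A^{-n}\to0$ on $V_{j+1}\oplus\dots\oplus V_J$. On $V_j$, the map $A$ is diagonalisable over $\mathbb{C}$ with eigenvalues of modulus $1$. We let $n\to\infty$ along a sequence for which $A^n$ tends to the identity on $V_j$, so that $A^nW\to W$.

Choose $h_1,\dots,h_m\in\cP^\circ$ inductively, such that all $h_i^{-1}h_k$ with $i\neq k$ lie in the open set from Lemma~\ref{lem:linear}(3). The sets $A^nZ$ are controlled. Along a subsequence, there are fixed $i\neq k$ and vectors $t_n\to t$ with $h_kA^nZ\cap B_3\subseteq h_iA^nZ+t_n$. Consequently,
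\[
\Delta_n:=h_i^{-1}\big((h_kA^nW\cap B_3)-t_n\big)\subseteq A^nZ .
\]
Put $h=h_i^{-1}h_k$. The set $\Delta=h_i^{-1}((h_kW\cap B_3)-t)$ is relatively open in an affine subspace parallel to $hW$.

Fix $z\in\Delta$, choose $z_n\in\Delta_n$ with $z_n\to z$, and let $u_n$ be the $E$-component of $z_n$. Let $w\in E$. Since $hA^nW\to hW$, which projects onto $E$, and since $A^nw\to0$, there are points $z_n'\in\Delta_n$ for large $n$, with $E$-component $u_n+A^nw$ and with $z'_n\to z$. Then
\[
Z-A^{-n}u_n\ \ni\ A^{-n}z_n'-A^{-n}u_n\ \longrightarrow\ w+\pr_j(z).
\]
The vectors $A^{-n}u_n$ lie in $E$ and do not depend on $w$. So a cluster point $Z^*$ of $Z-A^{-n}u_n$ gives a controlled pair $(Z^*,\ell_-)$ with $T(Z^*)\supseteq T(Z)\cup\{\pr_j(z)\}$. By maximality, $\pr_j(z)\in T(Z)$.

We have shown that $Z\supseteq E+\pr_j(\Delta)$. Translate a point of $\pr_j(\Delta)$ to the origin, and dilate by factors that tend to infinity. A cluster point contains $E\oplus W_1$ with $W_1=\pr_j(hW)$.
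\end{proof}

\begin{proposition}\label{prop:half}
If $Z\in\cZ$ contains $0$ and lies in a closed half-space with $0$ on its boundary, then $Z=\{0\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:count}, $Z$ is controlled. Suppose it is non-trivial. Lemma~\ref{lem:line} and repeated use of Lemma~\ref{lem:grow} give a controlled set $Z'$ with $\ker\ell_-\subseteq Z'\subseteq\{\ell_-\geqslant0\}$.

The orbit of this half-space is infinite. So we can choose $h_1,\dots,h_m$ such that the inner unit normals $\xi_i$ of its images have pairwise angles in $(0,\pi/2)$. Let $h_iZ'$ and $h_kZ'$ match with translation $t$, and let $\theta$ be the angle between $\xi_i$ and $\xi_k$. The first inclusion shows that $\xi_k\geqslant\xi_k(t)$ on $\ker\xi_i\cap B_3$, so $\xi_k(t)\leqslant-3\sin\theta$. Likewise, the second gives $\xi_i(t)\geqslant3\sin\theta$. Thus $6\sin\theta\leqslant|\xi_i-\xi_k|\leqslant\theta$, which is impossible.
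\end{proof}

\subsection{Sparse differences}

We now replace the half-space by a ball. A point $z\in Y$ is \emph{exposed at scale $r$} if it lies on the boundary of an open ball of radius $r$ that misses $Y$.

\begin{lemma}\label{lem:touch}
There are $r_0,\varepsilon>0$ with the following property. Let $Y$ be a difference set or an element of $\cZ$, and let $z\in Y$ be exposed at scale $r$. Then no $z'\in Y$ satisfies $r_0\leqslant|z'-z|\leqslant\varepsilon r$. If $Y\in\cZ$, one even has $Y\cap B_{\varepsilon r}(z)=\{z\}$.
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of counterexamples with $|z'-z|\to\infty$ and $r/|z'-z|\to\infty$. A cluster point of the sets $(Y-z)/|z'-z|$ belongs to $\cZ$, lies in a half-space through $0$, and contains $0$ and a unit vector. This contradicts Proposition~\ref{prop:half}. The last claim follows because $\cZ$ is invariant under dilations.
\end{proof}

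\begin{lemma}\label{lem:discrete}
Every $Z\in\cZ$ other than $\R^d$ is discrete.
\end{lemma}

\begin{proof}
There is an $\eta\in(0,1)$ such that, if $Y\in\cZ$ misses $B_1$, every $z\in Y\cap B_{1+\eta}$ is isolated. Indeed, put $p=z/(2|z|)$ and let $z'$ be a point of $Y$ nearest to $p$. It is exposed at a scale of at least $1/2$. Both $z$ and $z'$ lie in $B_{1/2+\eta}(p)\setminus B_1$, which has diameter less than $\varepsilon/2$ for small $\eta$. By Lemma~\ref{lem:touch}, $z=z'$ and this point is isolated.

Next, let $z\in Z$ and $\R v\in\cL$, and suppose that $Z$ misses the segment $z+(0,1]v$. We claim that $z$ is isolated. Since $hS^n\to h\,\pr_1$, there are matrices $a_n\in\R_{>0}\cP$ that converge to a matrix $a$ of rank one with $a\overline{B_1}=[-\frac13,\frac13]v$. Take a unit vector $w$ with $aw=v/3$, and put $p_n=z+(1+\eta/2)a_nw$. The ellipsoids $p_n+a_n\overline{B_1}$ converge to a compact part of the segment, so they miss $Z$ for large $n$. Then $a_n^{-1}(Z-p_n)\in\cZ$ misses $B_1$, and the image of $z$ in this set has length $1+\eta/2$. The claim follows from the first paragraph.

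Finally, let $z\in Z$ be non-isolated. There are only countably many isolated points, so the line $z+\R v$ avoids them for all but countably many $\R v\in\cL$. Such a line lies in $Z$, since an endpoint of a gap would be isolated. By Lemma~\ref{lem:linear}(2), these directions are dense in $\cL$, so $z+\R v\subseteq Z$ for all $\R v\in\cL$. The set of non-isolated points is thus invariant under translations in directions that span $\R^d$. It is therefore empty or all of $\R^d$.
\end{proof}

\begin{proposition}\label{prop:sparse}
For every $K\geqslant1$, there is an $m_K$ such that, whenever $x,y\in\X$ agree on $B_r$ with $r\geqslant1$, they differ at no more than $m_K$ sites of $B_{Kr}$.
\end{proposition}

\begin{proof}
Suppose that difference sets $D_n$ miss $B_{r_n}$, while $|D_n\cap B_{Kr_n}|\to\infty$. Then $r_n\to\infty$, and we may assume that $r_n^{-1}D_n\to Z$. This set misses $B_1$, so it is discrete by Lemma~\ref{lem:discrete}. Hence $D_n\cap B_{Kr_n}$ is covered by finitely many clusters, one within distance $o(r_n)$ of $r_nz$ for each $z\in Z\cap\overline{B_K}$.

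Choose $\rho>0$ with $Z\cap B_{4\rho}(z)=\{z\}$. For large $n$, a point of $D_n$ nearest to $r_n(z+\rho e_1)$ belongs to the cluster at $z$, and it is exposed at a scale of at least $\rho r_n/2$. By Lemma~\ref{lem:touch}, the whole cluster lies within distance $r_0$ of this point. So the clusters have bounded size, a contradiction.
\end{proof}

\section{Extended symmetries of linearly repetitive shifts}

\subsection{The odometer}

To measure how far $v\in\Z^d$ is from being a period, we use
\[
\delta(v)=\mu\{x\in\X : x_0\neq x_v\}.
\]
This function is symmetric and subadditive. It is the mean density of $D(x,\sigma_vx)$.

\begin{lemma}\label{lem:delta}
Let $r\geqslant1$.
\begin{enumerate}
\item One has $\delta(v)\geqslant c|v|^{-d}$ for $v\neq0$.
\item If $|v|\leqslant3Lr$, and some $x\in\X$ agrees with $\sigma_vx$ on $B_r$, then $\delta(v)\leqslant Cr^{-d}$.
\item Every $u\in\Z^d$ lies within distance $Lr$ of some $v$ with $\delta(v)\leqslant Cr^{-d}$.
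\item If $a$ is an integer combination of elements of $\cP$, then $\delta(av)\leqslant C_a\,\delta(v)$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:LR}(1), every $D(x,\sigma_vx)$ meets $B_{2L|v|}$, which gives (1). In (2), the pattern of $x$ on $B_{(3L+1)r}$ occurs in each $y\in\X$ at some $n\in B_{Cr}$. So $y$ and $\sigma_vy$ agree on $B_r(n)$. By Proposition~\ref{prop:sparse}, they differ at a bounded number of sites of $B_r$, and we integrate over $y$.

If $|u|<2Lr$, linear repetitivity provides a $v\in B_{Lr}(u)$ as in (2). If $|u|<2^kLr$, we apply this at the scales $2^{k-1}r,\dots,2r,r$ in turn, each time to the remaining error. The bounds from (2) form a geometric series, which proves (3).

For (4), it suffices to treat the matrix $h$ of an extended symmetry $f$. By unique ergodicity, $f$ preserves $\mu$. Moreover, $f(x)_0\neq f(x)_{hv}$ forces $x_n\neq x_{n+v}$ for some $n$ in a fixed ball.
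\end{proof}

So far, the vectors with small $\delta$ are only closed under a bounded number of additions. We now show that they form lattices. The chain argument below is the usual proof that sets of Assouad dimension less than $1$ are uniformly disconnected; compare \cite{DS}.

\begin{lemma}\label{lem:lattices}
Let $H_k$ be the group generated by $\{v : \delta(v)\leqslant2^{-dk}\}$, for $k\geqslant0$. Then $\delta\leqslant C2^{-dk}$ on $H_k$. Moreover, there are positive integers $Q$ and $n_k$, with $n_k\mid n_{k+1}$ and $c2^k\leqslant n_k\leqslant C2^k$, such that
\[
Qn_k\Z^d\subseteq H_{k+1}\subseteq H_k\subseteq n_k\Z^d .
\]
\end{lemma}

\begin{proof}
Take $q$ from Lemma~\ref{lem:linear}(1) for $\cP'=\cP$. The function $\nu(n)=\max_i\delta(qne_i)$ on $\Z$ is symmetric and subadditive, and $\nu(n)\geqslant c|n|^{-d}$ for $n\neq0$. Applying Lemma~\ref{lem:delta}(4) to $q$ times the matrix units, we find a $C_1\geqslant1$ with
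\begin{equation}\label{eq:coord}
\nu(v_j)\leqslant C_1\delta(v)\qquad\text{for each coordinate } v_j \text{ of each } v\in\Z^d .
\end{equation}
By Lemma~\ref{lem:delta}(3), for any $\rho>0$, every integer thus lies within $C\rho^{-1/d}$ of the set $\{\nu\leqslant\rho\}$. Let $N(\rho)\geqslant1$ generate the same subgroup as this set.

We claim that $\nu\leqslant C\rho$ on $N(\rho)\Z$. Suppose that some element has $\nu>4T\rho$, where $T\geqslant2$ is an integer, and write it as a sum of integers with $\nu\leqslant\rho$. For each $1\leqslant i\leqslant T$, some partial sum has its $\nu$-value in $((4i-1)\rho,4i\rho]$. Subtracting an integer with $\nu\leqslant\rho$, we obtain $b_i$ with
\[
|b_i|\leqslant C\rho^{-1/d}\qquad\text{and}\qquad(4i-2)\rho<\nu(b_i)\leqslant(4i+1)\rho .
\]
The $b_i$ are distinct, and their differences have $\nu\leqslant10T\rho$. So they are at least $c(T\rho)^{-1/d}$ apart, whence $T^{1-1/d}\leqslant C$. Since $d\geqslant2$, this bounds $T$ and proves the claim.

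It follows that $N(\rho)$ is comparable to $\rho^{-1/d}$ for $\rho\leqslant C_1$. Put $n_k=N(C_12^{-dk})$. Then $n_k\mid n_{k+1}$, and $H_k\subseteq n_k\Z^d$ by Eq.~\eqref{eq:coord}. With $n'=N(2^{-d(k+1)})$, the lattice $qn'\Z^d$ lies in $H_{k+1}$, and $\delta\leqslant C2^{-dk}$ on it. As $n'/n_k$ is a bounded integer, there is a $Q$ independent of $k$ with $qn'\mid Qn_k$. Finally, $H_k/Qn_k\Z^d$ has at most $Q^d$ elements. So each element of $H_k$ is a sum of at most $Q^d$ of its generators and an element of $Qn_k\Z^d$. This gives the bound on $\delta$.
\end{proof}

Let $\OO=\varprojlim\Z^d/H_k$. This odometer contains $\Z^d$ as a dense subgroup, and we write $\OO_k$ for the closure of $H_k$. By Lemmas~\ref{lem:delta}(4) and~\ref{lem:lattices}, every $h\in\cP$ extends to a continuous automorphism of $\OO$.

\begin{proposition}\label{prop:toeplitz}
There is a factor map $\pi\colon\X\to\OO$ with the following property. Call a coset of $\OO_k$ a \emph{hole} if $x\mapsto x_0$ is not constant on its preimage. Then the number of holes is bounded independently of $k$.
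\end{proposition}

\begin{proof}
Fix $x^*\in\X$, and let $r=C2^k$ with $C$ large. The occurrences in $x^*$ of a legal pattern on $B_r$ come within $Lr$ of every lattice point. So any two of them are joined by a chain of occurrences, with steps of length at most $3Lr$. By Lemma~\ref{lem:delta}(2), all steps lie in $H_k$. Hence $\sigma_vx^*\mapsto v$ extends to a factor map $\pi$, and the pattern of $x$ on $B_r$ determines $\pi(x)$ modulo $\OO_k$.

By Lemma~\ref{lem:lattices}, $H_k$ is generated by a bounded number of vectors $w$, which lie in $B_r$ if $C$ is large enough. Each hole contains some $v\in\Z^d$ with $x^*_v\neq x^*_{v+w}$ for such a $w$. The cylinder defined by $\sigma_vx^*$ on $B_r$ lies over this hole, is contained in $\{x_0\neq x_w\}$, and has measure at least $c2^{-dk}$. Since $\delta(w)\leqslant C2^{-dk}$, the number of holes is bounded.
\end{proof}

Let $\Sigma\subset\OO$ be the set of points that lie in a hole at every level, and put $\Sigma^+=\Sigma+\Z^d$. The set $\Sigma$ is finite, and it is non-empty because aperiodicity produces holes at every level. Translating $\pi$, we assume that $0\in\Sigma$.

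Outside $\Sigma$, the letter $x_0$ is a locally constant function of $\pi(x)$. So the points over $s\in\OO$ can only differ on the finite set
\[
F_s=\{v\in\Z^d : s+v\in\Sigma\}.
\]
All fibres are thus finite. By compactness, the fibres with more than one point are exactly those over $\Sigma^+$.

\subsection{Congruence subgroups}

The remaining information about $\X$ is located near $\Sigma$. Let $s\in\Sigma$, and let $u\neq0$ be close to $0$ in $\OO$. Then $s+u+F_s$ misses $\Sigma$, so all points over $s+u$ have the same pattern on $F_s$. By compactness, this is the pattern of a unique point
\[
y_s(u)\in\pi^{-1}(s),
\]
and the distance from $y_s(u)$ to any point over $s+u$ tends to zero as $u\to0$. The function $y_s$ is locally constant on a punctured neighbourhood of $0$. By Proposition~\ref{prop:toeplitz}, the number of cosets of $\OO_k$ in this neighbourhood on which it is not constant is bounded independently of $k$.

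Suppose that $h\in\GL(d,\Z)$ extends to a continuous automorphism of $\OO$, and that $(h-\I)\Sigma\subset\Z^d$. Then $h$ preserves each coset of $\Z^d$ in $\Sigma^+$. So there is a unique bijection $f_h$ of $\X$ with
\[
\pi\circ f_h=h\circ\pi\qquad\text{and}\qquad f_h=\sigma_{(h-\I)s}\ \text{ on }\pi^{-1}(s),\text{ for all }s\in\Sigma^+ .
\]
It satisfies $f_h\circ\sigma_n=\sigma_{hn}\circ f_h$.

\begin{lemma}\label{lem:criterion}
The map $f_h$ is an extended symmetry if and only if, for each $s\in\Sigma$, one has $y_s(hu)=y_s(u)$ for all $u\neq0$ near $0$.
\end{lemma}

\begin{proof}
Only continuity is at stake. It is automatic at points whose fibre is a singleton, so it suffices to consider $y\in\pi^{-1}(s)$ with $s\in\Sigma$. As this fibre is finite, we need only test sequences $x_n$ with $\pi(x_n)=s+u_n$, where $0\neq u_n\to0$. One has $x_n\to y$ if and only if $y_s(u_n)=y$ for large $n$. The point $\sigma_{-(h-\I)s}f_h(x_n)$ lies over $s+hu_n$. So $f_h(x_n)\to f_h(y)$ if and only if $y_s(hu_n)=y$ for large $n$.
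\end{proof}

Write $\Gamma(M)=\{h\in\GL(d,\Z) : h\equiv\I\bmod M\}$. A \emph{congruence subgroup} is a subgroup that contains some $\Gamma(M)$. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\X$ be an aperiodic, linearly repetitive $\Z^d$-subshift with $d\geqslant2$. Suppose that $\cP(\X)$ is strongly irreducible and proximal. Then the following hold.
\begin{enumerate}
\item The shift $\X$ is Toeplitz, that is, an almost one-to-one extension of an odometer. All fibres are finite, and only finitely many shift orbits lie in fibres with more than one point.
\item The group $\cP(\X)$ is a congruence subgroup of $\GL(d,\Z)$. In particular, it has finite index.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) was shown after Proposition~\ref{prop:toeplitz}. For (2), let $f$ be an extended symmetry with matrix $h$. The map $\pi\circ f-h\circ\pi$ is continuous and shift invariant, hence constant. So $f$ permutes the finitely many shift orbits in $\pi^{-1}(\Sigma^+)$. The matrices of those $f$ that fix each of these orbits form a subgroup $\cP_0$ of finite index in $\cP$. For such an $f$, the constant lies in $\Z^d$ because $0\in\Sigma$, and we remove it by composing with a shift. Then $(h-\I)\Sigma\subset\Z^d$ and $f=f_h$. Thus every $h\in\cP_0$ satisfies the condition in Lemma~\ref{lem:criterion}.

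Take $q_1$ from Lemma~\ref{lem:linear}(1) for $\cP_0$. Every matrix in $q_1\Mat(d,\Z)$ is an integer combination of matrices $h-\I$ with $h\in\cP_0$. It therefore extends continuously to $\OO$ and maps $\Sigma$ into $\Z^d$. Consequently, $f_h$ is defined for all $h\in\Gamma(q_1)$.

The fixed vectors of $hg^bh^{-1}$, with $b\geqslant1$, lie in $h\ker\ell_+$, and these hyperplanes intersect in $\{0\}$ by irreducibility. Taking powers of conjugates of $g$, we thus find $g_1,\dots,g_t\in\cP_0$ such that $g_1^b,\dots,g_t^b$ have no common non-zero fixed vector for any $b\geqslant1$.

Put $\Lambda_k=Qn_k\Z^d$. By Lemma~\ref{lem:lattices}, these lattices are nested, $\Lambda_k$ has index at most $Q^d$ in $H_k$, and $Q\Lambda_k\subseteq\Lambda_{k+1}$. They are invariant under all integer matrices. Fix $s\in\Sigma$, and choose $k_0$ so large that $y_s$ is defined on $\OO_{k_0}\setminus\{0\}$ and that $y_s\circ g_i=y_s$ on $\Lambda_{k_0}\setminus\{0\}$ for all $i$. For $k\geqslant k_0$, call a coset of $\Lambda_k$ in $\Lambda_{k_0}$ \emph{bad} if $y_s$ is not constant on its non-zero points.

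The number of bad cosets of $\Lambda_k$ is bounded independently of $k$, and each $g_i$ permutes them. So there is a $b\geqslant1$ such that every $g_i^b$ fixes every bad coset at every level. Since there is no common fixed vector, one has
\[
\sum_{i=1}^t a_i(g_i^b-\I)=q_2\I
\]
for some $a_i\in\Mat(d,\Z)$ and some integer $q_2\geqslant1$. Hence $q_2u\in\Lambda_k$ whenever $u+\Lambda_k$ is bad.

Now let $0\neq u\in\Lambda_{k_0}$, and let $k\geqslant k_0$ be the first level at which $u+\Lambda_k$ is not bad. It exists because $y_s$ is locally constant. If $k>k_0$, then $Qq_2u\in Q\Lambda_{k-1}\subseteq\Lambda_k$, and the same conclusion is trivial for $k=k_0$. For $h\in\Gamma(Qq_1q_2)$, we get $hu\in u+\Lambda_k$, and thus $y_s(hu)=y_s(u)$. By continuity, this holds at all non-zero points in the closure of $\Lambda_{k_0}$, which is an open subgroup of $\OO$.

Let $M$ be a common multiple of the numbers $Qq_1q_2$ obtained for the finitely many $s\in\Sigma$. By Lemma~\ref{lem:criterion}, $\Gamma(M)\subseteq\cP$.
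\end{proof}

From here on, we drop the standing assumption on $\cP$.

\begin{corollary}\label{cor:thin}
Let $\X$ be an aperiodic, linearly repetitive $\Z^d$-subshift with $d\geqslant2$. Suppose that $\cP(\X)$ contains a Zariski dense subgroup of $\mathrm{SL}(d,\R)$, of a symplectic group, or, for $d\geqslant3$, of the special orthogonal group of a non-degenerate indefinite form on $\R^d$. Then $\cP(\X)$ is a congruence subgroup of $\GL(d,\Z)$, and $\X$ is Toeplitz.
\end{corollary}

\begin{proof}
These algebraic groups are Zariski connected, semisimple, irreducible and proximal. Their Zariski dense subgroups are thus strongly irreducible, and proximal by Fact~\ref{fact:lox}. Both properties pass to larger groups.
\end{proof}

\subsection{Examples and planar shifts}

Our examples come from a standard construction. Let $\OO=\varprojlim\Z^d/H_k$ now be any odometer with $\bigcap_kH_k=\{0\}$, and let $\Sigma\subset\OO$ be closed and nowhere dense. Let $\kappa\colon\OO\setminus\Sigma\to\mathcal{A}$ be locally constant, with no continuous extension to any point of $\Sigma$, and invariant under no non-zero translation. Let $\X_\kappa$ be the closure of the set of configurations $(\kappa(z+n))_{n\in\Z^d}$ with $z\notin\Sigma+\Z^d$. For the following fact, see \cite{FK}, \cite[Sec.~2]{GP} and \cite[Thm.~5]{BRY}.

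\begin{fact}\label{fact:semi}
The shift $\X_\kappa$ is aperiodic and Toeplitz, with maximal equicontinuous factor $\OO$. Its fibres with more than one point are those over $\Sigma+\Z^d$. An extended symmetry with matrix $h$ induces an affine homeomorphism of $\OO$ that preserves $\Sigma+\Z^d$ and whose linear part extends $h$. \qed
\end{fact}

Conversely, if $h\in\GL(d,\Z)$ extends to an automorphism of $\OO$ that preserves $\kappa$, then $x\mapsto x\circ h^{-1}$ shows that $h\in\cP(\X_\kappa)$.

\begin{lemma}\label{lem:exLR}
Let $\Sigma=\{0\}$, and let the shortest non-zero vector and the covering radius of $H_k$ both be comparable to $\beta^k$, with $\beta>1$. Suppose there is a $b$ such that, for all $k$, the function $\kappa$ is constant on the cosets of $\OO_{k+b}$ outside $\OO_k$, and takes all its values on $\OO_k\setminus\OO_{k+b}$. Then $\X_\kappa$ is linearly repetitive.
\end{lemma}

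\begin{proof}
Consider a pattern $(\kappa(z+n))_{n\in B_r}$, and take the least $k$ with $H_k\cap B_{2r}=\{0\}$. At most one of the points $z+n$ lies in $\OO_k$. If it lies in $\OO_{k+b}$, we add an element of $\OO_{k+b}$ to $z$ that moves it to a point of the same colour outside $\OO_{k+2b}$. This does not change the pattern, which is then constant for $z$ in a coset of $\OO_{k+3b}$. So it occurs with gaps of size at most $C\beta^k\leqslant Cr$.
\end{proof}

The first example, a variant of those in \cite{CP}, shows that the index in Theorem~\ref{thm:main} can be arbitrarily large.

\begin{example}\label{ex:principal}
Let $M\geqslant2$ and $H_k=M^k\Z^d$. Say that $z\neq0$ has level $k$ if $z=M^kw$ with $w\notin M\OO$. For $1\leqslant i\leqslant d$, put $\kappa(z)=i$ if $k\equiv i\bmod d$ and $w\equiv e_i\bmod M$. Put $\kappa(z)=0$ otherwise. By Lemma~\ref{lem:exLR}, $\X_\kappa$ is linearly repetitive, and clearly $\Gamma(M)\subseteq\cP(\X_\kappa)$.

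Conversely, after a shift, an extended symmetry acts on $\OO$ by its matrix $h$. It permutes the fibre over $0$, whose points correspond to the colours. By continuity, $\kappa\circ h=\tau\circ\kappa$ near $0$ for a permutation $\tau$. Now $h$ preserves levels, and different colours occupy different sets of levels modulo $d$. So $\tau$ is trivial and $he_i\equiv e_i\bmod M$ for all $i$. Hence $\cP(\X_\kappa)=\Gamma(M)$. \exend
\end{example}

\begin{example}\label{ex:hyperbolic}
Let $h\in\GL(2,\Z)$ have irrational real eigenvalues. Choose an odd prime $p$ modulo which its discriminant is a non-zero square. Then $h$ has a primitive left eigenvector over $\Z_p$, which we view as a homomorphism $\theta\colon\Z^2\to\Z_p$. The lattice $H_k=\theta^{-1}(p^k\Z_p)$ is $h$-invariant and has index $p^k$. For $0\neq v\in H_k$, one gets
\[
p^k\leqslant|\det(v,hv)|\leqslant\|h\|\,|v|^2 .
\]
So $\theta$ is injective and, by Minkowski's second theorem, $H_k$ is as in Lemma~\ref{lem:exLR} with $\beta=\sqrt p$. Let $\kappa$ be the parity of the valuation on $\OO=\Z_p$. Then $\X_\kappa$ is linearly repetitive, and $h\in\cP(\X_\kappa)$.

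By Fact~\ref{fact:semi}, $\theta$ is an eigenvector of each $h'\in\cP(\X_\kappa)$. So $\theta\circ(hh'-h'h)=0$, and $h'$ commutes with $h$. Thus $\langle h\rangle$ has finite index in $\cP(\X_\kappa)$. \exend
\end{example}

\begin{example}\label{ex:shear}
Let $\OO$ consist of pairs of $2$-adic integers, and let $\omega$ be the $2$-adic valuation. Put
\[
\kappa(z_1,z_2)=\big(\min\{\omega(z_1),\omega(z_2)\},\ \omega(z_2)\big)\bmod2\qquad\text{for }z_2\neq0 .
\]
This function is invariant under the shear $h\colon(z_1,z_2)\mapsto(z_1+z_2,z_2)$. A pattern on a ball of radius less than $2^{k-1}$ is determined by its position modulo $2^k$ and by the colour at a nearest site over $2^k\OO$. Each colour is taken on a whole coset of $2^{k+3}\OO$ inside $2^k\OO$. So $\X_\kappa$ is linearly repetitive.

The patterns around $(2^k,2^{k+1})$ and $(2^k,2^{k+2})$ converge, for even $k\to\infty$, to two configurations that differ exactly along one row. The conclusion of Proposition~\ref{prop:sparse} therefore fails, so $\cP(\X_\kappa)$ is not both strongly irreducible and proximal. \exend
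\end{example}

Recall that two subgroups are \emph{commensurable} if their intersection has finite index in both.

\begin{theorem}\label{thm:plane}
Let $\X$ be an aperiodic, linearly repetitive $\Z^2$-subshift. Then $\cP(\X)$ is finite, or virtually infinite cyclic, or a congruence subgroup of $\GL(2,\Z)$. In the last case, $\X$ is Toeplitz with finitely many singular orbits. Conversely, every subgroup of $\GL(2,\Z)$ of one of these three types is commensurable with $\cP(\X)$ for some such $\X$.
\end{theorem}

\begin{proof}
The group $\GL(2,\Z)$ is virtually free. So a subgroup that is not virtually cyclic contains a non-abelian free subgroup of $\mathrm{SL}(2,\Z)$, which is Zariski dense. It is then strongly irreducible and proximal, and Theorem~\ref{thm:main} applies.

For the converse, finite groups occur for bijective square substitutions \cite{B,BLM}, and congruence subgroups occur in Example~\ref{ex:principal}. An element of infinite order either has irrational real eigenvalues, or its square is conjugate in $\GL(2,\Z)$ to a power of the shear. The first case is Example~\ref{ex:hyperbolic}. In Example~\ref{ex:shear}, the group contains the shear and is virtually cyclic by the first paragraph. A change of coordinates finishes the proof.
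\end{proof}

Our last example shows that Theorem~\ref{thm:main} fails without linear repetitivity, even for Toeplitz shifts.

\begin{example}\label{ex:cone}
Let $\OO$ consist of triples of $3$-adic integers, and let $q(z)=z_1z_3-z_2^2$. Let $\kappa(z)$ be the parity of the valuation of $q(z)$, so that $\Sigma=\{q=0\}$. This cone is invariant under no non-zero translation. The group $\cP(\X_\kappa)$ contains $\mathrm{O}(q,\Z)$, and with it the symmetric square of $\mathrm{SL}(2,\Z)$. It is thus strongly irreducible and proximal.

If $h\in\cP(\X_\kappa)$, then $h\Sigma$ lies in a countable union of translates of $\Sigma$ by Fact~\ref{fact:semi}. By Baire's theorem, $q(hz+t)$ vanishes on a non-empty relatively open part of $\Sigma$, for some $t\in\OO$. Such a part is Zariski dense in the irreducible cone, so $q\circ h$ is a multiple of $q$. Comparing discriminants gives $q\circ h=q$. Hence $\cP(\X_\kappa)=\mathrm{O}(q,\Z)$, which has infinite index and is Zariski dense in no larger group than $\mathrm{O}(q)$. \exend
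\end{example}

\section{Concluding remarks}

Linear repetitivity does not make $\mathcal{R}(\X)/\mathcal{S}(\X)$ finite, but it does restrict this group severely. In the plane, it leaves only countably many of the uncountably many subgroups of $\GL(2,\Z)$, and only virtually cyclic ones when the shift is not Toeplitz.

For $d\geqslant3$, we have not treated groups that are non-proximal or that virtually preserve a proper subspace. In the second case, Proposition~\ref{prop:half} fails, as Example~\ref{ex:shear} shows, so one would need a relative version along the invariant subspaces. We also do not know whether a thin group can occur for a minimal subshift that is not linearly repetitive. The results above suggest the following.

\begin{question}
Is $\cP(\X)$ an intersection of congruence subgroups for every aperiodic, linearly repetitive $\Z^d$-subshift? Is it finite whenever $\X$ has no non-trivial continuous eigenvalue?
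\end{question}

\end{document}
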